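\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\D{\mathbb D}
\newcommand\cA{\mathscr A}
\newcommand\cS{\mathscr S}
\newcommand\cN{\mathscr N}
\newcommand\cC{\mathscr C}
\newcommand\gen{\nu^{\mathrm{gen}}}
\newcommand\spe{\nu^{\mathrm{sp}}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}
\title{The $p^m$-torsion of supersingular abelian varieties, up to powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
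\maketitle

\begin{abstract}
Let $A$ be a principally polarized abelian variety in characteristic $p$.
For every $m\geq1$, we give a necessary and sufficient condition for the level $m$ stratum of some power of $A$ to intersect the supersingular locus.
More generally, we determine the closure of the set of normalized Newton polygons of the $p$-divisible groups whose $p^m$-torsion is a power of a given one.
\end{abstract}

\section{Introduction}
\label{introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$.
We write $\cA_g$ for the Siegel modular variety over $k$ and $\cS_g$ for its supersingular locus.
For $m\geq1$, the {\it level $m$ stratum} of $A\in\cA_g(k)$ consists of the points whose polarized $p^m$-torsion is isomorphic to that of $A$ (cf.\ \cite{NVW10}).
These are the Ekedahl-Oort strata for $m=1$ and the central leaves for $m$ large.
We ask which of them meet $\cS_g$, and more generally which Newton polygons are compatible with a given $p^m$-torsion.

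For $m=1$, Shimada \cite{Shimada26} and Muller \cite{Muller26} found explicit criteria for meeting $\cS_g$, and showed that almost all strata of $p$-rank $0$ satisfy them.
Both rely on the non-emptiness criterion for basic affine Deligne-Lusztig varieties in terms of $P$-alcoves \cite{GHKR10,GHN15,Schremmer24}.
The generic Newton polygon for $m=1$ was determined by Harashita \cite{Harashita10} and Viehmann \cite{Viehmann14}.
At the other end, $A[p^m]$ determines the Newton polygon once $m\geq\lceil g/2\rceil$ \cite{NV07,LNV13}.
In between, the strata generally move in continuous families and are not indexed by a Weyl group.
We know of no general criterion in this range.

We give one for all $m$, provided that $A$ may be replaced by a power.
Let $(M,F)$ be a Dieudonn\'e module and set $V=M[1/p]$.
For a semilinear endomorphism $f$ of $V$, let $v(f)$ be the largest $n\leq\infty$ with $fM\subseteq p^nM$.
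We call an $F$-stable decomposition $V=V'\oplus V''$, with projections $\pi'$ and $\pi''$, {\it dominated (at level $m$)} if
\begin{align}
\label{dominated}
m+v(\pi')>0,\qquad \frac{m+v(F^a\pi'')}{a}+\frac{m+v(F^{-b}\pi')}{b}>0\quad\text{for all }a,b\geq1.
\end{align}
This condition takes the place of the $P$-alcove condition.
It holds for the two trivial decompositions, in which $V'$ or $V''$ is zero.

\begin{thm}[Theorem \ref{supersingular}]
\label{thm A}
Suppose that $A\in\cA_g(k)$ is not supersingular, and let $m\geq1$.
The following are equivalent.
\begin{enumerate}[(i)]
\item For some $N\geq1$, the level $m$ stratum of $A^N$ intersects $\cS_{gN}$.
\item For all sufficiently large $N$, the group scheme $A^N[p^m]$ is the $p^m$-torsion of a supersingular abelian variety.
\item The isocrystal of $A$ has no nontrivial dominated decomposition at level $m$.
\end{enumerate}
\end{thm}

Dominated decompositions also govern the other Newton polygons.
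Let $X$ be a $p$-divisible group of height $h$.
We view its Newton polygon $\nu_X$ as a convex function on $[0,h]$, and set
$$\cN=\{t\mapsto\nu_Y(Nt)/N\mid N\geq1,\ Y\text{ a $p$-divisible group with }Y[p^m]\cong X^N[p^m]\}.$$
Let $\gen$ be the lowest polygon that occurs for $N=1$; Proposition \ref{generic} gives a formula for it.
Let $\spe$ be the polygon joining the points $(i,\nu_X(i))$, where $i=\dim V'$ for a dominated decomposition.

\begin{thm}[Theorem \ref{polygons}]
\label{thm B}
Every $\xi\in\cN$ satisfies $\gen\leq\xi\leq\spe$.
Conversely, let $\xi$ be a convex polygon with rational break points and $\gen\leq\xi\leq\spe$.
If $\xi(t)>\gen(t)$ whenever $\spe(t)>\gen(t)$, then $\xi\in\cN$.
\end{thm}

In particular, $\spe$ is the highest element of $\cN$.
This is an analogue of the uniqueness of the minimal Newton point in an Iwahori double coset \cite{Viehmann21}.
Another consequence is that the $p^m$-torsion of {\it every} abelian variety of $p$-rank $0$ is a direct factor of the $p^m$-torsion of a supersingular one (Corollary \ref{factor}).

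For each $m\geq2$, passing to a power is necessary (Example \ref{powers needed}).
We do not decide when $N=1$ suffices, and we give no bound for $N$.
Nor do we decide which of the remaining polygons touching $\gen$ belong to $\cN$.

The proof runs as follows.
Products of $N$ perturbations of $F$ modulo $p^m$ give lifts of $X^N[p^m]$, and all such products form a $p$-adically open semigroup.
A determinant identity shows that each break point of an element of this semigroup is either common to all of $\cN$ or yields a simple reflection in the semigroup (\S\ref{dichotomy}).
The break points of the first kind come from dominated decompositions (\S\ref{descent}).
The reflections are then used to build elements with prescribed slopes (\S\ref{construction}).

Several ideas are borrowed from real dynamics.
The alternative between a dominated splitting and a perturbation with equal Lyapunov exponents is due to Bonatti, D\'iaz and Pujals \cite{BDP03}, and Theorem \ref{thm B} is modeled on a theorem of Bochi and Bonatti \cite{BB12}.
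There the perturbations are arbitrarily small, whereas here their size is fixed and the borderline cases must be decided.
Weyl groups of open semigroups come from San Martin and Tonelli \cite{SMT95}, and the comparison of slopes with elementary divisors follows Benoist \cite{Benoist97}.
Proposition \ref{generic}(ii) is a version of the small gain theorem of control theory.

\section{Preliminaries}
\label{preliminaries}
\subsection{Notation}
\label{notation}
Let $W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$ and valuation $v$.
We fix $m\geq1$, a free $W$-module $M$ of rank $h$, and a $\sigma$-linear bijection $F$ of $V=M[1/p]$.
We do not assume that $(M,F)$ is a Dieudonn\'e module.
For $u\in V$, set $v(u)=\sup\{n\mid u\in p^nM\}$.

Let $x$ be a $\sigma^n$-linear bijection of $V$ with $n\geq1$, and write $\ell(x)=n$.
By the Dieudonn\'e-Manin theorem, there are $r\geq1$ and a basis $(e_j)$ with $x^re_j=p^{rn\lambda_j}e_j$ and $\lambda_1\leq\cdots\leq\lambda_h$.
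We call $\lambda(x)=(\lambda_j)_j$ the {\it slopes} of $x$.
The polygon $\nu_x$ interpolates the values
\begin{align}
\label{limit}
\nu_x(i)=\lambda_1+\cdots+\lambda_i=\lim_{r\to\infty}\frac{v(\wedge^ix^r)}{rn}.
\end{align}
A {\it vertex} of $x$ is an integer $0<i<h$ with $\lambda_i<\lambda_{i+1}$.
For $x=F$, we write $V_\lambda$, $V_{<\lambda}$, etc.\ for the sums of isoclinic parts, and $\pi_\lambda$, $\pi_{<\lambda}$, etc.\ for the projections onto them.

\subsection{Lifts of a Truncation}
\label{lifts}
Set $K=1+p^m\End(M)$.
A {\it lift} of $F$ is an element of $KF$.
The name is justified by the following lemma (cf.\ \cite[\S3.2]{Vasiu06}).

\begin{lemm}
\label{truncation}
Let $(M,F)$ be the Dieudonn\'e module of $X$.
Then $Y[p^m]\cong X[p^m]$ if and only if the Dieudonn\'e module of $Y$ is isomorphic to $(M,\kappa F)$ for some $\kappa\in K$.
\end{lemm}
\begin{proof}
Sufficiency is clear.
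Suppose that $F'\equiv F$ and $pF'^{-1}\equiv pF^{-1}$ modulo $p^m$.
Then $c=F'F^{-1}$ lies in $\GL(M)$ and satisfies $(c-1)FM\subseteq p^mM$ and $(c-1)M\subseteq p^{m-1}FM$.
Write $M=M_0\oplus M_1$ with $FM=M_0\oplus pM_1$.
We obtain $c=\kappa(1+p^{m-1}\epsilon)$ with $\kappa\in K$, $\epsilon M_1\subseteq M_0$ and $\epsilon M_0=0$.
As $\epsilon FM\subseteq pFM$, we have $F'=\kappa F\kappa'$ with $\kappa'\in K$, and this is conjugate to $\kappa'\kappa F$.
\end{proof}

For general $(M,F)$, we therefore define $\cN$ as the set of {\it normalized polygons} $t\mapsto\nu_{F'}(Nt)/N$ of the lifts $F'$ of $F^{\oplus N}$, for all $N\geq1$.
Consider the semigroup
$$S=\bigsqcup_{n\geq1}S_n,\qquad S_n=(KF)^nK.$$
Each element of $S_n$ is $K$-conjugate to a product $F_n\cdots F_1$ of lifts of $F$.

\begin{lemm}
\label{induction}
For $x\in S_n$, some lift of $F^{\oplus n}$ has normalized polygon $\nu_x$.
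In particular, $\nu_x\in\cN$.
\end{lemm}
\begin{proof}
We may assume $x=F_n\cdots F_1$.
The map $(u_t)_t\mapsto(F_tu_{t-1})_t$ on $\bigoplus_{t\in\Z/n}V$ has normalized polygon $\nu_x$.
It is a lift of $F\otimes c\sigma$ on $M\otimes W^n$, where $c$ is a cyclic permutation matrix.
By Lang's theorem, $(W^n,c\sigma)\cong(W^n,\sigma)$.
\end{proof}

\subsection{The Generic Newton Polygon}
\label{generic section}
Let $s\in\R\setminus\Q$.
Let $D_s$ be the ring of series $\sum_{n\in\Z}c_n\tau^n$ with $c_n\in L$ and $v(c_n)-ns\to\infty$ as $|n|\to\infty$, where $\tau c=\sigma(c)\tau$.
It is complete for the valuation $v_s=\min_n(v(c_n)-ns)$.
A nonzero series has a unique term of least valuation, so $D_s$ is a skew field.
Its valuation ring $O_s$ has residue field $k$.

Elimination writes any $\Phi\in\GL_h(D_s)$ as $A\diag(d_j)B$ with $A,B\in\GL_h(O_s)$.
We call the numbers $a_j=v_s(d_j)$ its {\it elementary divisors}.
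Their sum $\delta_s(\Phi)$ is the valuation of the Dieudonn\'e determinant, so $\delta_s$ is a homomorphism.
The largest one is $-v_s(\Phi^{-1})$, where the valuation of a matrix is the least valuation of an entry.
We set $\delta_s=\infty$ on singular matrices.

\begin{lemm}
\label{perturbation}
Let $c\geq0$ be an integer.
For $\Psi\in\Mat_h(W)$, we have $\delta_s(\Phi+p^c\Psi)\geq\sum_j\min(a_j,c)$.
Equality holds exactly when a certain nonzero polynomial in $\Psi\bmod p$ does not vanish.
This polynomial is constant if and only if $a_j<c$ for all $j$.
\end{lemm}
\begin{proof}
Set $\Psi'=A^{-1}\Psi B^{-1}$ and $J=\{j\mid a_j\geq c\}$.
Divide the $j$-th row of $\diag(d_j)+p^c\Psi'$ on the left by $p^c$ if $j\in J$, and by $d_j$ otherwise.
The result has entries in $O_s$.
The determinant of its reduction is the $J\times J$ minor of the reduction of $\diag(p^{-c}d_j)+\Psi'$.
This is a polynomial of degree $\sharp J$ in the reduction of $\Psi'$, which is obtained from that of $\Psi$ by a linear automorphism of $\Mat_h(k)$.
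\end{proof}

Fix a basis of $M$, and identify a $\sigma^n$-linear map with matrix $b$ with $b\tau^n$.
Conjugating $F$ into Dieudonn\'e-Manin normal form, we find
\begin{align}
\label{Legendre}
\delta_s(1-F)=\sum_j\min(0,\lambda_j-s)=\min_t\bigl(\nu_F(t)-ts\bigr).
\end{align}
Thus $s\mapsto\delta_s(1-F)$ is the Legendre transform of $\nu_F$.
This transform preserves and reflects inequalities between convex polygons.
We also have
$$(1-F)^{-1}=\sum_{n\geq0}F^n\pi_{>s}-\sum_{n<0}F^n\pi_{<s}.$$
Let $a_j(s)$ be the elementary divisors of $1-F$.
They are all less than $m$ if and only if
\begin{align}
\label{gap}
m+v(F^n\pi_{>s})>ns\quad(n>0),\qquad m+v(F^n\pi_{<s})>ns\quad(n\leq0).
\end{align}
For $n=0$ we used $\pi_{>s}=1-\pi_{<s}$.
We call an irrational $s$ satisfying \eqref{gap} a {\it gap} of $F$.
For a gap $s$, the decomposition $V_{<s}\oplus V_{>s}$ is dominated.

\begin{prop}
\label{generic}
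\begin{enumerate}[(i)]
\item Some lift of $F$ has a polygon $\gen$ satisfying
$$\min_t\bigl(\gen(t)-ts\bigr)=\sum_{j=1}^h\min(a_j(s),m)\qquad\text{for all }s\in\R\setminus\Q.$$
Every $\xi\in\cN$ satisfies $\xi\geq\gen$.
\item Let $F'$ be a lift of $F^{\oplus N}$.
Then $F$ and $F'$ have the same gaps.
Below a gap, $F'$ has $N$ times as many slopes as $F$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\kappa^{-1}=1+p^m\Psi$, then $\delta_s(1-\kappa F)=\delta_s(1-F+p^m\Psi)$.
By Lemma \ref{perturbation}, the equality in (i) can be achieved by a single lift for any finite set of values of $s$.
The lifts have only finitely many polygons, since their slopes are at least $v(F)$, have a fixed sum, and have denominators at most $h$.
So one polygon works for all $s$.
The same lemma for $F^{\oplus N}$ gives $\xi\geq\gen$.

By \eqref{gap}, $F$ and $F^{\oplus N}$ have the same gaps.
By Lemma \ref{perturbation}, $s$ is a gap if and only if \eqref{Legendre} takes the same value on all lifts.
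Since $F'$ and $F^{\oplus N}$ have the same lifts, they have the same gaps.
Finally, \eqref{Legendre} equals $y-is$, where $y\in\Z$ and $i$ is the number of slopes below $s$.
As $s$ is irrational, this value determines $i$.
\end{proof}

\begin{coro}
\label{Hodge}
Let $x\in S_n$ have a matrix in $\GL_h(W)\diag(p^{\mu_j})\GL_h(W)$, where $\mu_1\leq\cdots\leq\mu_h$.
Then there is $\kappa\in K$ with
$$0\leq n\nu_{\kappa x}(i)-(\mu_1+\cdots+\mu_i)\leq hm\qquad(0\leq i\leq h).$$
\end{coro}
\begin{proof}
The preceding arguments apply to $x$ with $\sigma^n$ in place of $\sigma$ and $n\nu_x$ in place of $\nu_F$.
Since $1-x$ and $-x$ are congruent modulo $\Mat_h(W)$, Lemma \ref{perturbation} with $c=0$ gives $\sum_j\min(a_j(s),0)=\sum_j\min(\mu_j-s,0)$.
The sum $\sum_j\min(a_j(s),m)$ exceeds this by a number in $[0,hm]$.
Now use Proposition \ref{generic}(i).
\end{proof}

\section{Proof of the Main Theorems}
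\label{proof}
\subsection{A Dichotomy for Vertices}
\label{dichotomy}
Let $\gamma=F_n\cdots F_1$ with $F_t\in KF$.
Extend $(F_t)$ periodically and set $\gamma_t=F_t\cdots F_1$ for $t\geq0$.
Let $V=V'\oplus V''$ be a $\gamma$-stable decomposition with $\dim V'=i$.
For $t,t'\geq0$, set
$$\Gamma_{tt'}=\begin{cases}-\pi''&t>t',\\ \pi'&t\leq t',\end{cases}
\qquad\omega(t,t')=m+v(\gamma_t\Gamma_{tt'}\gamma_{t'}^{-1}).$$
The {\it weight} of a closed walk $t_0,t_1,\ldots,t_j=t_0$ with $j\geq1$ is $\sum_{a=1}^j\omega(t_a,t_{a-1})$.
We say that the decomposition is {\it dominated} if every closed walk has positive weight.
This refers to the chosen sequence $(F_t)$, which we keep when passing to a power of $\gamma$.

For $\gamma=F$, this agrees with \eqref{dominated}.
Indeed, $\omega(t,t')$ is then a function $\omega(t-t')$, and \eqref{dominated} reads $\omega(0)>0$ and $b\,\omega(a)+a\,\omega(-b)>0$.
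These numbers are weights of closed walks.
Conversely, assume \eqref{dominated}, take a nonconstant closed walk, and let $s$ be the minimum of $\omega(a)/a$ over its positive steps $a$.
Each step $c$ then satisfies $\omega(c)\geq cs$, strictly if $c\leq0$, so the weight is positive.

For $y\in S_T$ with $n\mid T$, set $\Delta(y)=\det(\pi'\gamma_T^{-1}y\mid V')$.

\begin{prop}
\label{cycles}
If the decomposition is dominated, then $\xi(i)=v(\det(\gamma\mid V'))/n$ for all $\xi\in\cN$.
Otherwise, $\Delta(y)=0$ for some $y\in S$ with $n\mid\ell(y)$.
\end{prop}
\begin{proof}
Set $M_t=\gamma_t^{-1}M$.
The elements of $S_T$ are the products $y=\kappa_TF_T\cdots\kappa_1F_1\kappa_0$ with $\kappa_t\in K$, and
$$\gamma_T^{-1}y=(1+Z_T)\cdots(1+Z_0),\qquad Z_t=\gamma_t^{-1}(\kappa_t-1)\gamma_t.$$
Here $Z_t$ is an arbitrary element of $p^m\End(M_t)$.
Let $\iota\colon V\to V^{T+1}$ be the diagonal and let $Z=(Z_0,\ldots,Z_T)\colon V^{T+1}\to V$.
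Let $R$ be the strictly lower triangular block matrix with $R_{tt'}=Z_{t'}$ for $t>t'$.
The product above equals $1+Z(1-R)^{-1}\iota$.
Using $\det(1+PQ)=\det(1+QP)$ and $\det(1-R)=1$, we obtain
\begin{align}
\label{determinant}
\Delta(y)=\det\bigl(1+\pi'Z(1-R)^{-1}\iota\bigr)=\det(1-R+\iota\pi'Z)=\det\bigl(1+(\Gamma_{tt'}Z_{t'})_{t,t'}\bigr).
\end{align}
The block $\Gamma_{tt'}Z_{t'}$ maps $M_{t'}$ into $p^{\omega(t,t')}M_t$.

Suppose that the decomposition is dominated.
Expand \eqref{determinant} in bases of the $M_t$.
Every term other than $1$ is, up to sign, a product of entries along closed walks, so $\Delta(y)\in1+pW$.
The same holds for $\gamma^{\oplus N}$, which has the same weights.
Let $F'$ be a lift of $F^{\oplus N}$.
Let $e$ generate $\wedge^{Ni}(V'^N)$, and let $e^*$ be the functional on $\wedge^{Ni}(V^N)$ with $\wedge^{Ni}\pi'=e^*(\cdot)e$.
For $n\mid T$ and all $\kappa,\kappa'\in1+p^m\End(M^N)$, we get
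$$v\bigl(e^*(\wedge^{Ni}(\kappa F'^T\kappa')e)\bigr)=NTc,\qquad c=v(\det(\gamma\mid V'))/n.$$
The group $1+p^m\End(M^N)$ is Zariski dense in $\GL(V^N)$, which acts irreducibly on $\wedge^{Ni}(V^N)$.
So finitely many translates of $e$ and $e^*$ span this space and its dual.
Hence $v(\wedge^{Ni}F'^T)=NTc+O(1)$, and $\nu_{F'}(Ni)=Nc$ by \eqref{limit}.

Otherwise, take a shortest closed walk of weight at most $0$.
Its points $t_1,\ldots,t_j$ are distinct.
Choose a multiple $T$ of $n$ exceeding them.
Set $Z_{t_a}=z_ap^m\,u_a\otimes\phi_a$ with $z_a\in W$, $u_a\in M_{t_a}$ and $\phi_a\in M_{t_a}^\vee$, and set the other $Z_t$ equal to $0$.
Then
$$\Delta(y)=\det\bigl(1+A\diag(z_a)\bigr),\qquad A_{ab}=p^m\phi_a(\Gamma_{t_at_b}u_b).$$
We have $v(A_{ab})\geq\omega(t_a,t_b)$, and we choose $u_b$ and $\phi_{b+1}$ so that equality holds for $a\equiv b+1\pmod j$.

Give the arc $b\to a$ the weight $v(A_{ab})$.
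Cycles of length less than $j$ have positive weight.
Let $C$ be a $j$-cycle of least weight $w$, so that $w\leq0$, and let $C'\neq C$ be a $j$-cycle of weight $w'$.
An arc of $C'$ outside $C$, followed by a path in $C$, is a cycle of length less than $j$.
The remaining arcs of $C$ and $C'$, counted with multiplicity, decompose into cycles, at most one of which has length $j$.
Thus $w+w'>w$, that is, $w'>0$.
It follows that $v(\det A)=w\leq0$.

Now $\Delta(y)$ has degree at most $1$ in each $z_a$, constant term $1$, and top coefficient $\det A$.
Scale it to a primitive polynomial over $W$.
Its reduction involves some variable $z_a$.
Choose the other variables so that the coefficient of $z_a$ is a unit, and solve $\Delta(y)=0$ for $z_a\in W$.
\end{proof}

Let $\cC$ be the set of the numbers $\dim V'$ for the dominated decompositions for $F$.
Let $\spe$ be the convex polygon joining the points $(i,\nu_F(i))$ for $i\in\cC$.
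Letting $a,b\to\infty$ in \eqref{dominated}, we see that no slope of $V'$ exceeds a slope of $V''$.
So Propositions \ref{generic} and \ref{cycles} and convexity give
\begin{align}
\label{bounds}
\gen\leq\xi\leq\spe\quad(\xi\in\cN),\qquad\gen(i)=\spe(i)\quad(i\in\cC).
\end{align}

Return to a general $\gamma$, with slopes $\lambda=(\lambda_j)_j$.
After replacing $\gamma$ by a power, we choose a basis with $\gamma e_j=p^{n\lambda_j}e_j$, and write matrices in this basis.
Let $B^+$ and $B^-$ be the upper and lower triangular subgroups of $\GL_h(L)$, and let $s_i=(i\ i+1)$.
We call a vertex $i$ of $\gamma$ {\it dominated} if $\langle e_1,\ldots,e_i\rangle\oplus\langle e_{i+1},\ldots,e_h\rangle$ is dominated.

\begin{lemm}
\label{reflection}
Suppose that the vertex $i$ of $\gamma$ is not dominated.
\begin{enumerate}[(i)]
\item Some $y\in S$ with $n\mid\ell(y)$ has its matrix in $B^-s_iB^+$.
\item For $0\leq\varepsilon\leq\frac12$, the vector $(1-\varepsilon)\lambda+\varepsilon s_i\lambda$ lies in the closure of $\{\lambda(x)\mid x\in S\}$.
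\end{enumerate}
\end{lemm}
\begin{proof}
By Proposition \ref{cycles}, the upper left $i\times i$ block of some $y\in S_T$ with $n\mid T$ kills a nonzero $c\in L^i$.
Since $S_T$ is open, we may assume $c_i\neq0$.
The matrices whose upper left block kills $c$ form a linear space.
This space contains $s_iu$, where $u\in B^+$ sends $c$ to $e_i$.
So no leading principal minor of size $j\neq i$ vanishes identically on it.
Moving $y$ slightly within this space, we make all these minors nonzero.
The Bruhat cell $B^-wB^+$ containing the matrix of $y$ then satisfies $w\{1,\ldots,j\}=\{1,\ldots,j\}$ exactly for $j\neq i$.
Hence $w=s_i$.

For fixed $b^\pm\in B^\pm$, the elements $\gamma^ab^-\gamma^{-a}$, $\gamma^{-a}b^+\gamma^a$ and their inverses are bounded for $a\geq0$.
So the exponents $\mu_j$ attached to $\gamma^ay\gamma^b$ in Corollary \ref{Hodge} are the entries of $an\lambda+bn\,s_i\lambda$, up to a bounded error.
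Let $a+b\to\infty$ with $b/(a+b)\to\varepsilon$, and apply that corollary.
\end{proof}

\subsection{Dominated Vertices}
\label{descent}
We show that every dominated vertex belongs to $\cC$.
The delicate case is that in which the decomposition for $F$ has to split an isoclinic part.

In this subsection, $\lambda=d/e$ denotes a rational number in lowest terms with $e\geq1$.
Consider the condition
\begin{align}
\label{border}
m+v(F^n\pi_{\geq\lambda})\geq n\lambda\quad(n>0),\qquad m+v(F^n\pi_{<\lambda})>n\lambda\quad(n\leq0).
\end{align}
The quantity $v(F^n\pi_{<\lambda})-n\lambda$ grows at least linearly as $n\to-\infty$.
Hence \eqref{border} holds if and only if all irrational $s<\lambda$ close to $\lambda$ are gaps.
By Proposition \ref{generic}(ii), it holds for $F$ if and only if it holds for any one lift of any $F^{\oplus N}$.

Set $\varphi=p^{-d}F^e$, and let $u\in V_\lambda$.
The $W$-module generated by the $\varphi^ju$ with $j\geq j_0$ is finitely generated.
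It is mapped into itself by $\varphi$, hence onto itself, because $\varphi$ has slope $0$.
So it contains $\varphi^ju$ for all $j\in\Z$.
The same applies to $j\leq j_0$.
Therefore the infimum
\begin{align}
\label{tail}
w(u)=\inf_{n\in\Z}\bigl(v(F^nu)-n\lambda\bigr)
\end{align}
is unchanged if $n$ is restricted to any half-line.
For $r\in\frac1e\Z$, define lattices in $V_\lambda$ by
$$\Lambda_r=\{u\in V_\lambda\mid w(u)\geq r\},\qquad\Lambda'=\sum_{n\in\Z}p^{m+\lceil n\lambda\rceil}F^{-n}\pi_\lambda M.$$
If \eqref{border} holds, then letting $n\to\infty$ in it gives $\Lambda'\subseteq\Lambda_0$.
In this case, let $f(F)$ be the length of $\Lambda_0/(\Lambda'+\Lambda_{1/e})$.

\begin{lemm}
\label{splitting}
If \eqref{border} holds, then $\dim V_{<\lambda}+ef(F)\in\cC$.
If moreover $\Lambda'\subseteq\Lambda_{1/e}$, then $ef(F)=\dim V_\lambda$.
\end{lemm}
\begin{proof}
Choose integers with $\alpha d+\beta e=1$ and set $\Pi=p^\beta F^\alpha$.
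Then $\Pi\Lambda_r=\Lambda_{r+1/e}$, $\Pi^e=p\varphi^\alpha$ and $F=\Pi^d\varphi^\beta$.
The lattices $\Lambda_0$ and $\Lambda'$ are stable under $\varphi^{\pm1}$ and $\Pi$.
By Lang's theorem, they are obtained by extension of scalars from their $\varphi$-invariants.
These invariants are free modules over the noncommutative discrete valuation ring $W(\F_{p^e})[\Pi]$, in which $\Pi^e=p$.
The elementary divisor theorem over this ring gives an $F$-stable decomposition $V_\lambda=\bigoplus_jU_j$ with $\dim U_j=e$ and
$$\Lambda_0=\bigoplus_j(\Lambda_0\cap U_j),\qquad\Lambda'=\bigoplus_j\Pi^{c_j}(\Lambda_0\cap U_j),\qquad c_j\geq0.$$
So $f(F)=\sharp\{j\mid c_j>0\}$, which proves the second assertion.

Let $\pi_U$ be the projection of $V$ onto $\bigoplus_{c_j>0}U_j$ along the other $U_j$ and the other isoclinic parts.
Then $p^m\pi_UM\subseteq\Lambda_{1/e}$, so $m+v(F^n\pi_U)>n\lambda$ for all $n\in\Z$.
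Set $\pi'=\pi_{<\lambda}+\pi_U$ and $\pi''=\pi_{\geq\lambda}-\pi_U$.
By \eqref{border}, we have $m+v(F^a\pi'')\geq a\lambda$ for $a\geq1$ and $m+v(F^{-b}\pi')>-b\lambda$ for $b\geq0$.
This gives \eqref{dominated}.
\end{proof}

\begin{lemm}
\label{invariance}
If \eqref{border} holds, then $f(F')=Nf(F)$ for every lift $F'$ of $F^{\oplus N}$.
\end{lemm}
\begin{proof}
Since $f(F^{\oplus N})=Nf(F)$, we may assume $N=1$.
We consider sequences $u=(u_n)_{n\in\Z}$ in $V$, on which $c\in W$ acts by $(\sigma^n(c)u_n)_n$.
Call $v(u_n)-n\lambda$ the {\it height} of $u$ at $n$.
Let $Q$ consist of the sequences whose height tends to $\infty$ as $|n|\to\infty$.
Let $P_r$ consist of those whose height is everywhere at least $r$ and tends to $\infty$ as $n\to-\infty$.
Set $(\Phi u)_n=u_n-Fu_{n-1}$, and define $W$-modules
$$E_r=Q\cap(\Phi P_r+p^mP_r),\qquad E'=\Phi(Q\cap P_0)+p^m(Q\cap P_0).$$
Replacing $F$ by $\kappa F$ replaces $\Phi$ by $\kappa(\Phi+p^m\Psi)$, where $\kappa^{-1}=1+p^m\Psi$.
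This replaces $E_r$ and $E'$ by $\kappa E_r$ and $\kappa E'$.
So it suffices to prove
\begin{align}
\label{comparison}
E_0/(E'+E_{1/e})\cong\Lambda_0/(\Lambda'+\Lambda_{1/e}).
\end{align}

For $q\in\bigcup_rP_r$, the series
$$(Gq)_n=\sum_{j\geq0}F^j\pi_{\geq\lambda}q_{n-j}-\sum_{j<0}F^j\pi_{<\lambda}q_{n-j}$$
converges, and $\Phi Gq=q$.
By \eqref{border}, we have $G(p^mP_r)\subseteq P_r$.
Moreover, $\Phi$ is injective on $\bigcup_rP_r$.
Indeed, if $(F^nu_0)_n$ lies in $P_r$, the condition at $-\infty$ forces $u_0\in V_{<\lambda}$, and the bound at $+\infty$ then forces $u_0=0$.
Consequently,
$$E_r=\{q\in Q\mid Gq\in P_r\}.$$

Define a $W$-linear map $\theta\colon Q\to V_\lambda$ by $\theta(q)=\sum_nF^{-n}\pi_\lambda q_n$.
For $q\in Q$, the height of $\bigl((Gq)_n-F^n\theta(q)\bigr)_n$ tends to $\infty$ as $n\to+\infty$.
On $V_\lambda$ this difference is a tail of the series for $F^n\theta(q)$, and on the other isoclinic parts it is a convolution of two sequences tending to zero.
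By the remark on \eqref{tail}, it follows that $\theta(E_r)\subseteq\Lambda_r$.
Sequences supported at $n=0$ show that $\theta(E_r)=\Lambda_r$.
It also follows that if $q\in E_0$ and $\theta(q)=0$, then $Gq\in Q\cap P_0$, so $q\in E'$.
Finally, $\theta(\Phi Q)=0$ and $\theta(p^m(Q\cap P_0))=\Lambda'$.
Hence $\theta$ induces \eqref{comparison}.
\end{proof}

\begin{prop}
\label{vertices}
Every dominated vertex $i$ of a product $\gamma=F_n\cdots F_1$ of lifts of $F$ belongs to $\cC$.
\end{prop}
\begin{proof}
By Proposition \ref{cycles}, all $\xi\in\cN$ take the same value at $i$.
Let $\tilde F$ be a lift of $F^{\oplus n}$ with normalized polygon $\nu_\gamma$.
Its vertex $ni$ is dominated for the constant sequence $(\tilde F)_t$.
Otherwise, Lemmas \ref{reflection}(ii) and \ref{induction}, applied to $(M^n,\tilde F)$, would give an element of $\cN$ with a larger value at $i$.

Let $\lambda<\lambda'$ be the slopes of $\tilde F$ adjacent to this vertex, and let $\omega(\cdot)$ be the weights of the corresponding decomposition.
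Set
$$s^-=\sup_{b\geq1}\frac{-\omega(-b)}{b},\qquad s^+=\inf_{a\geq1}\frac{\omega(a)}{a}.$$
The two sequences tend to $\lambda$ and $\lambda'$, so \eqref{dominated} gives $\lambda\leq s^-\leq s^+\leq\lambda'$.
If $s^-<s^+$, then any irrational $s$ between them is a gap of $\tilde F$.
By Proposition \ref{generic}(ii), it is a gap of $F$ with $\dim V_{<s}=i$, so $i\in\cC$.

Suppose that $s^-=s^+$.
By \eqref{dominated}, the supremum and the infimum are not both attained.
Passing to the contragredient of $(M,F)$ respects lifts and domination, negates the slopes, and exchanges the roles of $V'$ and $V''$.
So we may assume that the supremum is not attained.
It then equals the limit $\lambda$, and
$$m+v(\tilde F^a\pi_{>\lambda})\geq a\lambda\quad(a\geq1),\qquad m+v(\tilde F^{-b}\pi_{\leq\lambda})>-b\lambda\quad(b\geq0),$$
where the projections refer to $\tilde F$.
For large $b$, we may replace $\pi_{\leq\lambda}$ by $\pi_\lambda$ in the second inequality.
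The remark on \eqref{tail} then gives $m+v(\tilde F^j\pi_\lambda)\geq j\lambda+\frac1e$ for all $j\in\Z$.
Hence $\tilde F$ satisfies \eqref{border}, and its lattices satisfy $\Lambda'\subseteq\Lambda_{1/e}$.

Thus $F$ satisfies \eqref{border} as well.
Set $i_0=\dim V_{<\lambda}$.
By Proposition \ref{generic}(ii), $\tilde F$ has $ni_0$ slopes below $\lambda$, so its slope $\lambda$ has multiplicity $n(i-i_0)$.
Lemmas \ref{invariance} and \ref{splitting} give $nef(F)=ef(\tilde F)=n(i-i_0)$.
Therefore $i=i_0+ef(F)\in\cC$.
\end{proof}

\subsection{Constructing Lifts}
\label{construction}

\begin{theo}
\label{polygons}
Every $\xi\in\cN$ satisfies $\gen\leq\xi\leq\spe$.
Conversely, let $\xi$ be a convex polygon with rational break points and $\gen\leq\xi\leq\spe$.
If $\xi(t)>\gen(t)$ whenever $\spe(t)>\gen(t)$, then $\xi\in\cN$.
If $\spe$ is linear, then $F^{\oplus N}$ has an isoclinic lift for all sufficiently large $N$.
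\end{theo}
\begin{proof}
The first assertion is \eqref{bounds}.
For the second, assume first that $\xi$ breaks only at integer abscissae.

{\it Step 1: the choice of $\gamma$.}
Consider the $x\in S$ such that every vertex of $\gen$ is a vertex of $x$, and $\nu_x(i)<\xi(i)$ for all integers $i$ with $\gen(i)<\xi(i)$.
These are open conditions on $\lambda(x)$, and a lift with polygon $\gen$ satisfies them.
Among these elements, choose $\gamma$ with the largest number of vertices.
Normalize it as before Lemma \ref{reflection}, and set $\lambda=\lambda(\gamma)$.
Let $I$ be the set of its vertices that are not dominated.

Let $i\in I$.
Lemma \ref{reflection}(ii) with small $\varepsilon>0$ and the maximality of $\gamma$ show that $\lambda_i$ and $\lambda_{i+1}$ have multiplicity one.
The same lemma and \eqref{bounds} give $\spe(i)>\nu_\gamma(i)\geq\gen(i)$.
Hence
\begin{align}
\label{inside}
\xi(i)>\nu_\gamma(i)\qquad(i\in I).
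\end{align}
The dominated vertices lie in $\cC$ by Proposition \ref{vertices}, and so do $0$ and $h$.
In particular, an edge of $\nu_\gamma$ of length at least $2$ has both ends in $\cC$.
As $\gen$ is linear along such an edge, it agrees there with $\spe$.
Thus
\begin{align}
\label{outside}
\gen(i)=\spe(i)\qquad(0\leq i\leq h,\ i\notin I).
\end{align}

Let $H$ be the group generated by the $s_i$ with $i\in I$.
Let $\mathbb A\subseteq\R^h$ be the affine space of vectors whose $i$-th partial sum is $\gen(i)$ for all $i\notin I$.
By Rado's theorem, the convex hull of the permutations of an increasing vector consists of the vectors with the same total in which any $j$ entries sum to at least its first $j$ entries.
Apply this on each $H$-orbit in $\{1,\ldots,h\}$.
By \eqref{inside} and \eqref{outside}, the slope vector of $\xi$ lies in the interior, relative to $\mathbb A$, of the convex hull of $H\lambda$.

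{\it Step 2: realizing $H$ in $S$.}
Let $Z\subseteq\GL_h(L)$ be the block diagonal subgroup with one block for each slope of $\gamma$.
Let $U^+$ and $U^-$ be the corresponding upper and lower block unipotent subgroups.
Suppose that $y\in S$ has matrix $u^-zu^+$ with $u^\pm\in U^\pm$.
Let $y_0$ be the $\sigma^{\ell(y)}$-linear map with matrix $z$, so that $y=u^-y_0u'$ with $u'\in U^+$.
As $a\to\infty$, both $\gamma^au^-\gamma^{-a}$ and $\gamma^{-a}u'\gamma^a$ tend to $1$.
Since $KSK=S$, we obtain
\begin{align}
\label{absorb}
\gamma^ay_0\gamma^a\in S\qquad\text{for all large }a.
\end{align}
The group $H$ only moves blocks of size one, so it normalizes $Z$, and $B^-s_iB^+\subseteq U^-Zs_iU^+$ for $i\in I$.
Apply \eqref{absorb} to the elements of Lemma \ref{reflection}(i) and take products.
For every $w\in H$, we obtain $z_w\in S$ with matrix in $Zw$ and $\ell(\gamma)\mid\ell(z_w)$.

{\it Step 3: prescribing the slopes.}
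For $x\in S$ with matrix in $Z$, let $\mu(x)\in\Q^h$ list the slopes of $x$ block by block.
Set $x_w=z_w\gamma^az_{w^{-1}}$.
Its matrix is $p^{an\,w\lambda}$ times an element of $Z$ which, together with its inverse, is bounded independently of $a$.
Let $x$ be a product of the $x_w$.
It follows that $\mu(x)$ differs from a convex combination of $H\lambda$ by an error tending to $0$ as $a\to\infty$, uniformly in $x$.
In particular, $\mu(x_w)\to w\lambda$.

Take $a$ large.
At a dominated vertex $i$, the first $i$ entries of $\mu(x)$ are then smaller than the others, so their sum is $\nu_x(i)=\gen(i)$.
For the same reason, the slopes on a block of size at least $2$ are those of $\nu_x$ along the corresponding edge, where $\nu_x=\gen$ is linear.
Hence $\mu(x)\in\mathbb A$.
On the blocks of size one, valuations add.
Therefore $\mu(x)$ is exactly the average of the vectors $\mu(x_w)$ of its factors, weighted by the $\ell(x_w)$.

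By Step 1, for large $a$ the slope vector of $\xi$ lies in the convex hull of the $\mu(x_w)$.
All these vectors are rational, so it is a rational convex combination of them.
Thus $\xi=\nu_x$ for a suitable product $x$, and $\xi\in\cN$ by Lemma \ref{induction}.

In particular, $\gen$ and $\spe$ are the lowest and the highest elements of $\cN$.
Replacing $F$ by $F^{\oplus N}$ only rescales $\cN$, hence also these two polygons.
This reduces an arbitrary $\xi$ to the case just treated.

{\it Step 4: the last assertion.}
Suppose that $\spe$ is linear.
We may assume that $\gen$ is not, so that $\gen(i)<\spe(i)$ for $0<i<h$.
Take $\xi=\spe$.
By \eqref{outside}, we have $H=\mathfrak S_h$, and $Z$ is the diagonal torus.
Given $r\geq1$, replace $\gamma$ by $\gamma^r$.
Apply \eqref{absorb} to the Bruhat decomposition of the matrix of $F$.
This gives $x\in S$ with a monomial matrix and $\ell(x)\equiv1\pmod r$.
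After multiplying $x$ by a suitable $z_w$, we may assume that its permutation is an $h$-cycle.
Then $x$ is isoclinic.

Doing this first for $r=1$, and then with $r$ equal to the resulting $\ell(x)$, we obtain isoclinic lifts of $F^{\oplus N}$ for two coprime values of $N$ by Lemma \ref{induction}.
Direct sums give all sufficiently large $N$.
\end{proof}

\subsection{Supersingular Abelian Varieties}
\label{abelian}
We use the fact that every principally quasi-polarized $p$-divisible group over $k$ comes from a principally polarized abelian variety (\cite[Proposition 5.3]{Harashita10}; see also \cite{VW13}).

\begin{theo}
\label{supersingular}
For $A\in\cA_g(k)$ not supersingular, conditions (i), (ii) and (iii) of Theorem \ref{thm A} are equivalent.
If they hold, then (i) holds for every sufficiently large multiple $N$ of $8$.
\end{theo}
\begin{proof}
Let $(M,F)$ be the Dieudonn\'e module of $A$, with its perfect alternating form $\psi$.
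Since $\nu_F$ is not linear, (iii) holds if and only if $\spe$ is linear.
So (i) and (ii) each imply (iii) by \eqref{bounds}.

Assume (iii).
By Theorem \ref{polygons}, $F^{\oplus N}$ has an isoclinic lift, necessarily of slope $\frac12$, for all large $N$.
The corresponding $p$-divisible group is isogenous to that of a power of a supersingular elliptic curve, so it comes from a supersingular abelian variety.
This proves (ii).

Let $N$ be a large multiple of $8$.
As $-1$ is a sum of four squares in $\Z_p$, quaternion multiplication gives $c\in\Mat_4(\Z_p)$ with ${}^tc\,c=-1$.
Copies of its graph give a direct summand $J\subseteq\Z_p^N$ of rank $N/2$ on which the standard symmetric form vanishes.
Then $M_1=M\otimes J$ is an $F$-stable Lagrangian summand of $(M,\psi)^{\oplus N}$, isomorphic to $(M,F)^{\oplus N/2}$.

Choose $\kappa\in1+p^m\End(M_1)$ such that $\kappa F$ is isoclinic on $M_1$.
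Let $\hat\kappa$ act by $\kappa$ on $M_1$ and by ${}^t\kappa^{-1}$ on a Lagrangian complement.
It is symplectic and congruent to $1$ modulo $p^m$.
So $(M^N,\hat\kappa F^{\oplus N},\psi^{\oplus N})$ is a principally quasi-polarized Dieudonn\'e module with the same reduction modulo $p^m$ as that of $A^N$.
It is an extension of the dual of $(M_1,\kappa F)$ by $(M_1,\kappa F)$, hence supersingular.
This proves (i).
\end{proof}

The criterion can often be read off from Newton polygons alone.

\begin{coro}
\label{common}
Consider the Newton polygons of the $p$-divisible groups $Y$ with $Y[p^m]\cong X[p^m]$.
If they share no point other than their ends, then $X^N[p^m]$ is the $p^m$-torsion of an isoclinic group for all large $N$.
If they share a break point, then this holds for no $N$.
\end{coro}
\begin{proof}
In the first case, \eqref{bounds} gives $\cC=\{0,h\}$, and Theorem \ref{polygons} applies.
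In the second case, the common point is a break point of $\gen$.
Choose an irrational $s$ between the two adjacent slopes of $\gen$.
Then \eqref{Legendre} is constant on the lifts, so $s$ is a gap and $\spe$ is not linear.
\end{proof}

Let $\D$ be the Dieudonn\'e ring, with Verschiebung $\Theta$.
We recall the description of the local-local Dieudonn\'e modules with $a$-number $1$, height $2g$ and dimension $g$ (cf.\ \cite{Manin63,NV07,LNV13}).
They are the modules $\D/\D\Psi$ with
$$\Psi=\sum_{i=0}^ga_iF^{g-i}+\sum_{i=1}^gb_i\Theta^i,$$
where $a_0$ and $b_g$ are units and the other coefficients lie in $pW$.
The Newton polygon is the lower convex hull of the points $(i,v(a_i))$ and $(g+i,i+v(b_i))$.

\begin{coro}
\label{factor}
Let $A$ be an abelian variety of $p$-rank $0$.
Then $A[p^m]$ is a direct factor of $B[p^m]$ for some supersingular abelian variety $B$.
\end{coro}
\begin{proof}
Choose $n$ such that all slopes of $X=A[p^\infty]$ lie in the open interval $J=(\frac mn,1-\frac mn)$.
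Let $Y$ and $Y'$ be defined by $F^n+\Theta^n$ and $F^n+p^m+\Theta^n$.
They have the same $p^m$-torsion, $Y$ is supersingular, and the slopes of $Y'$ are the ends of $J$.

Suppose that the polygons of $X\times Y$ and $X\times Y'$ meet at an interior point.
A line supporting the lower one at this point also supports the upper one, so its slope $s$ lies in $J$.
The two Legendre transforms then agree at $s$.
This is impossible, because those of $\nu_Y$ and $\nu_{Y'}$ differ on all of $J$.
By Corollary \ref{common}, a power of $(X\times Y)[p^m]$ is the $p^m$-torsion of a supersingular abelian variety.
\end{proof}

\begin{exam}
\label{powers needed}
Let $m\geq2$ and $g>3m$.
Let $X$ and $X'$ be defined by
$$\Psi=F^g+pF^{g-3}+p^m+\Theta^g,\qquad\Psi'=F^g+pF^{g-3}+\Theta^g.$$
They have the same $p^m$-torsion.
Their polygons have the single break points $(g,m)$ and $(3,1)$, respectively, and meet only at the ends.
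The polygon of $X$ is symmetric, so $X=A[p^\infty]$ for an abelian variety $A$.
By Corollary \ref{common}, $A^N[p^m]$ is the $p^m$-torsion of a supersingular abelian variety for all large $N$.

This fails for $N=1$.
Let $\mathfrak a$ be the two-sided ideal $(\Theta^2)+(F,\Theta)^g$ of $\D$.
It contains $p^2$, so the length of $M/\mathfrak aM$ depends only on the $p^2$-torsion.
A supersingular group with the same $p^2$-torsion as $X$ has $a$-number $1$.
Its defining polynomial satisfies $v(a_i)\geq i/2$ and $v(b_i)\geq(g-i)/2$, so it lies in $(F,\Theta)^g$.
Hence its Dieudonn\'e module reduces to $\D/\mathfrak a$ modulo $\mathfrak a$.
On the other hand, $\Psi\equiv F^{g-2}\Theta\not\equiv0\pmod{\mathfrak a}$, so for $X$ the length is strictly smaller.
\end{exam}

\end{document}
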